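# Singles and Pair Doubles under Point-Group Symmetry: Exact Reachable States and a Gate-Efficient Universal Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator pool for molecular simulations should conserve all symmetries, reach every state of the target sector, and have cheap gates. The pool of spin-adapted singles and perfect-pairing doubles is known to lose universality under spatial symmetry, but the states it does reach have not been characterized. We show that it conserves the total spin of the electrons in each irreducible representation separately, and we determine the Lie algebra it generates on every resulting subspace. From any restricted Hartree–Fock determinant with a doubly occupied and an empty orbital, this conservation law is the only obstruction. The result gives exact reachable dimensions and energy limits, and it extends to non-Abelian point groups. We then restore universality for $D_{2h}$ and its subgroups, under mild conditions on the reference, by adding a bounded number of fully symmetry-adapted generators. Each costs at most 34 CNOT gates, compared with 104 for the costliest gate of the existing reduced universal pool.

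## I. Introduction

An operator pool is universal on a symmetry sector if finite products of its unitaries connect any two normalized real states of that sector. These products form the connected group of the Lie algebra generated by the pool [1]. In chemistry, the sector is specified by the particle number $N$, the total spin $S$, its projection, and an irreducible representation (irrep) of the point group.

Spin-adapted singles and perfect-pairing doubles (saGSpD) form a particularly economical pool [2–4]. Magoulas, Zhang, and Evangelista [5] showed that it is generally not universal when restricted to totally symmetric operators. They identified a conserved occupation parity for each irrep. For groups with two irreps, they argued from the form of low-order nested commutators. They also observed that simulations of H$_6$ stall much earlier than the two missing configuration state functions (CSFs) would suggest, and proposed a further dimensional deficit as a possible cause.

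Three other developments are relevant. (i) Liu and Li [6] proved that saGSpD without spatial symmetry generates all real rotations of every sector below maximal spin. Their proof needs orbital rotations that connect all orbitals. (ii) Magoulas and Evangelista [7] introduced pDint0, a reduced universal pool with full symmetry. Rasmussen, Shaik, and Kjellgren [8] lowered the cost of its most expensive element to 104 two-qubit gates. (iii) For non-Abelian groups, da Silva, Santos, and Zubair [9] compared the reachable sets of symmetry-filtered singles and doubles without deciding whether they contain the exact state.

In this work, we replace the non-universality statement of Ref. [5] by an exact description of the reachable states. We then show that full symmetry and universality are compatible with gates of at most 34 CNOTs. We use three existing ideas: symplectic duality in shell theory [10], occupation-conditioned pair transfers obtained from commutators [5, 6, 11], and the enlargement of a fully controlled subspace [12].

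Section II identifies the conserved quantities, and Sec. III determines the reachable states. Section IV restores universality. Applications and conclusions follow in Secs. V and VI, and three lemmas are proved in the supplementary material.

## II. Operator Pools and Conserved Quantities

We consider real wavefunctions in $M$ real spatial orbitals. The point group may be any group whose irreps can be realized by real matrices, such as $C_{3v}$, $D_{6h}$, $T_d$, $O_h$, or $D_{\infty h}$. By the *Abelian case* we mean $D_{2h}$ and its subgroups, the setting of Ref. [5].

The orbitals form shells $P$ of $d_P$ partners $P\mu$. The $m_a$ shells of irrep $\Gamma_a$ transform by identical matrices of size $d_a$ and form *block* $a$. For two shells of one block, define

$$
E_{PQ}=\sum_{\mu\sigma}a^\dagger_{P\mu\sigma}a_{Q\mu\sigma},\qquad
B^\dagger_{PQ}=\sum_\mu\left(a^\dagger_{P\mu\uparrow}a^\dagger_{Q\mu\downarrow}+a^\dagger_{Q\mu\uparrow}a^\dagger_{P\mu\downarrow}\right).\tag{1}
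$$

Let $n_P=E_{PP}$, $b_P^\dagger=\tfrac12B^\dagger_{PP}$, and $z_P=[b_P^\dagger,b_P]=n_P-d_P$. The totally symmetric saGSpD pool consists of

$$
L_{PQ}=E_{PQ}-E_{QP}\quad(\text{same block}),\qquad
X_{PQ}=b_P^\dagger b_Q-b_Q^\dagger b_P\quad(\text{any two shells}).\tag{2}
$$

In the Abelian case this is the pool of Ref. [5], up to normalization. For degenerate shells, Eq. (2) is our extension, in which the transferred pair is itself totally symmetric. We write $\mathfrak g$ for the Lie algebra of the pool. For $P\ne Q$,

$$
[L_{PQ},b_Q^\dagger]=B^\dagger_{PQ},\qquad [B^\dagger_{PQ},b_Q]=E_{PQ}.\tag{3}
$$

For nondegenerate orbitals we also use this notation across blocks, and set $Y_{PQ}=E_{PQ}+E_{QP}$. Such an orbital is *open* if singly occupied and *closed* otherwise. When $P$ and $Q$ are both open, $E_{PQ}$ annihilates their triplets and converts their singlet $B^\dagger_{PQ}$ into $2b^\dagger_P$. Therefore

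$$
Y_{PQ}=-X_{PQ}L_{PQ},\quad L_{PQ}=X_{PQ}Y_{PQ},\quad \tau_{PQ}=1+\tfrac12L_{PQ}^2\qquad(n_P=n_Q=1),\tag{4}
$$

where $\tau_{PQ}$ transposes the two spins. For all other occupations, at least one of $E_{PQ}$ and $E_{QP}$ vanishes.

The pool has more symmetry than the molecule. Apply one linear transformation of the $2d_a$ labels $\mu\sigma$ to every shell of block $a$, leaving the other blocks alone. This fixes every $E_{PQ}$. If it preserves the form $\sum_\mu(\mu{\uparrow})\wedge(\mu{\downarrow})$, it also fixes every $B_{PQ}$ and $B^\dagger_{PQ}$. Hence the pool commutes with a separate algebra $\mathfrak{sp}(2d_a)$ for each block. For $d_a=1$, this says that

$$
[\mathfrak g,\mathbf S_a]=0,\qquad \mathbf S_a=\sum_{P\in a}\mathbf S_P.\tag{5}
$$

Both obstructions of Ref. [5] follow, at every commutator order. The occupation parity of a block with spin $s_a$ is $(-1)^{2s_a}$, and transferring a triplet pair between two blocks violates Eq. (5).

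The operators $E_{PQ}-d_a\delta_{PQ}$, $B_{PQ}$, and $B^\dagger_{PQ}$ span $\mathfrak{sp}(2m_a)$. Symplectic duality [10] states that the Fock space of block $a$ is

$$
\bigoplus_{\lambda_a}\mathcal V_{\lambda_a}\otimes\mathcal D_{\lambda_a}.\tag{6}
$$

Here $\lambda_a$ runs over Young diagrams with at most $d_a$ rows and $m_a$ columns, and $\mathcal D_{\lambda_a}$ is the corresponding irrep of $\mathfrak{sp}(2d_a)$. The space $\mathcal V_{\lambda_a}$ is an irrep of $\mathfrak{sp}(2m_a)$, with electron numbers from $|\lambda_a|$ to $2m_ad_a-|\lambda_a|$ in steps of two. Both algebras act through their split real forms, so Eq. (6) holds over the reals with absolutely irreducible factors. For $d_a=1$, $|\lambda_a|=2s_a$.

We identify $\mathcal V_{\lambda_a}$ with the space of $\mathfrak{sp}(2d_a)$ highest-weight vectors, which for $d_a=1$ have $S_a^z=s_a$. Let $\mathcal W_\lambda$ be the $N$-electron part of $\bigotimes_a\mathcal V_{\lambda_a}$. With $v=\sum_a|\lambda_a|$, define

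$$
p=\frac{N-v}{2},\qquad h=\frac{2M-N-v}{2},\qquad k=\sum_{a:\,d_a=1}(m_a-2s_a).\tag{7}
$$

Then $k\le p+h$, with equality in the Abelian case. In that case, a closed-shell or high-spin determinant lies in one $\mathcal W_\lambda$. It has $p$ doubly occupied orbitals, $h$ empty orbitals, and $2s_a$ open orbitals in block $a$.

## III. Reachable States of the Totally Symmetric saGSpD Pool

**Theorem 1.** *The algebra $\mathfrak g$ preserves every $\mathcal W_\lambda$.*

*(a) If $p,h\ge1$ and $k\ge3$, it acts on $\mathcal W_\lambda$ as the full algebra $\mathfrak{so}(\mathcal W_\lambda)$.*

*(b) In the Abelian case, the rotations in (a) can be performed while fixing all other $\mathcal W_{\lambda'}$ with the same $N$. The remaining cases are as follows.*

| Case | Action on $\mathcal W_\lambda$ |
|---|---|
| $p=0$ or $h=0$ | Orbital rotations within blocks only |
| $p=h=1$, one block has $m_a-2s_a=2$ | $\mathfrak{so}(\mathcal W_\lambda)$ |
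| $p=h=1$, two blocks have $m_a-2s_a=m_b-2s_b=1$ | $\mathfrak u(m_am_b)$ on $\mathbb R^{2m_am_b}$ |

Orthogonal and unitary groups are transitive on spheres. Thus, in the Abelian case with $p,h\ge1$, **the states reachable from a normalized vector of $\mathcal W_\lambda$ are exactly the unit sphere of $\mathcal W_\lambda$.** The same holds for degenerate shells when $k\ge3$. With a single block, the theorem recovers the universality of saGSpD without spatial symmetry [6].

The proof uses three lemmas. We regard $\mathfrak{so}(\mathcal K)$ as acting by zero on $\mathcal K^\perp$. A joint eigenvector of all $n_P$ is called *configurational*, and $\mathcal K_0$ denotes the span of the configurational vectors in $\mathcal K$.

**Lemma 1.** *If a Lie algebra of real antisymmetric matrices contains $\mathfrak{so}(U)$ with $\dim U=3$, then it contains $\mathfrak{so}(\mathcal K)$ for some invariant subspace $\mathcal K\supseteq U$.*

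**Lemma 2.** *Choose three nondegenerate orbitals, and consider their three closed states with one pair, or those with two pairs. Then $\mathfrak g$ contains every infinitesimal rotation of these three states, multiplied by the projector onto any prescribed occupations of all other shells.*

**Lemma 3.** *If $\mathcal K$ is $\mathfrak g$-invariant, then $\mathcal K_0$ is invariant under $E_{PQ}$ within each nondegenerate block. It is also invariant under $b_R^\dagger B_{PQ}$ and $B^\dagger_{PQ}b_R$, where $R$ is nondegenerate and $P,Q\ne R$ are possibly equal shells of one block.*

We begin the proof of Theorem 1(a) by separating nondegenerate from degenerate blocks:

$$
\bigotimes_a\mathcal V_{\lambda_a}=\mathcal U\otimes\mathcal T,\qquad
\mathcal W_\lambda=\bigoplus_j\mathcal U_j\otimes\mathcal T_{p-j}.\tag{8}
$$

Subscripts label *levels*, which count pairs above the minimum electron number. Thus $0\le j\le k$ and $k-h\le j\le p$. The value $j=\min(p,k-1)$ occurs in the sum and satisfies $0<j<k$. We fix this value.

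*A three-dimensional subspace is fully controlled.* Every level of $\mathcal T$ contains a one-dimensional weight space. Indeed, the weights on a simple-root string through the highest weight have multiplicity one, as do their Weyl images. A reduced expression for the longest Weyl element joins such strings into a path from the highest weight to the lowest. Each step is a root and changes the level by at most one, so the path visits every level.

Choose such a weight in $\mathcal T_{p-j}$. In $\mathcal U_j$, choose a determinant with exactly $2s_a$ open orbitals in each block. Among its $k\ge3$ closed orbitals, select three that are neither all empty nor all full. The occupations determine the vector in $\mathcal W_\lambda$, because $2s_a$ open orbitals have only one coupling to spin $s_a$. Lemma 2 therefore supplies $\mathfrak{so}(U)$ for a three-dimensional space $U\subset\mathcal W_\lambda$ spanned by configurational vectors. By Lemma 1, the restriction of $\mathfrak g$ to $\mathcal W_\lambda$ contains $\mathfrak{so}(\mathcal K)$ for an invariant subspace $\mathcal K\supseteq U$.

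*This invariant subspace is all of $\mathcal W_\lambda$.* We need two consequences of irreducibility and the Poincaré–Birkhoff–Witt theorem, valid for both $\mathcal U$ and $\mathcal T$.

1. Each level is spanned by the $B^\dagger$ images of the level below, and by the $B$ images of the level above, whenever those levels exist.
2. The $E_{PQ}$ and the products $B^\dagger B'$ generate all linear maps on each level. By Burnside's theorem, number-conserving monomials span these maps. Reordering such a monomial expresses it through the stated operators, up to monomials of lower degree.

On $\mathcal U$, products $B^\dagger B'$ within one block are spin-free and hence polynomials in the $E_{PQ}$. Those between blocks follow from Lemma 3 by commutation with the $E_{PQ}$. By fact 2, the part of $\mathcal K_0$ in summand $j$ has the form $\mathcal U_j\otimes\mathcal T'$, and similarly for every other summand. Here $\mathcal T'\ne0$, because $U\subseteq\mathcal K_0$.

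Take a determinant $\phi\in\mathcal U_j$ with $R$ empty and $R'$ full. For $t\in\mathcal T'$ and pair operators $B,B'$ of degenerate blocks,

$$
(B^\dagger b_R)(b_R^\dagger B')\,\phi\otimes t=\phi\otimes B^\dagger B't,\qquad
(b_{R'}^\dagger B')(B^\dagger b_{R'})\,\phi\otimes t=\phi\otimes B'B^\dagger t.\tag{9}
$$

Thus $\mathcal T'$ is invariant under both products and, by Eq. (3), under the $E_{PQ}$. Fact 2 gives $\mathcal T'=\mathcal T_{p-j}$. Lemma 3 and fact 1 now fill the neighboring summands of Eq. (8), one after another. Hence $\mathcal K=\mathcal W_\lambda$, proving (a).

*Different block spins are controlled independently.* In the Abelian case, the rotations from Lemma 2 vanish on $\mathcal W_{\lambda'}$ unless every $s_a-s'_a$ is a nonnegative integer. So does the ideal they generate. That ideal restricts to all of $\mathfrak{so}(\mathcal W_\lambda)$, because no proper ideal of an orthogonal algebra contains a plane rotation. The other labels on which it can act have larger $p$, $h$, and $k$, so (a) applies to them. Induction on $v$ lets us subtract these components.

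*The remaining Abelian cases.* If $p=0$ or $h=0$, all pair transfers vanish. Let $p=h=1$.

If one block has $m_a-2s_a=2$, choose $P,Q$ in it. Then $X_{PQ}$ rotates only $b_P^\dagger\chi$ and $b_Q^\dagger\chi$, where $\chi$ has one spin-up electron in every other orbital. The operator $L_{PQ}$ annihilates their sum and sends their difference to $-2B^\dagger_{PQ}\chi$. Hence $X_{PQ}$ and $[L_{PQ},X_{PQ}]$ generate $\mathfrak{so}(3)$ on these three vectors. The proof of (a) applies from Lemma 1 onward.

In the two-block case, let $\phi_P$ be the state of block $a$ with $P$ empty and one spin-up electron in every other orbital. Define $\phi_Q$ in block $b$ likewise. Each remaining block has a single state. By Eq. (3), $\eta_a^\dagger=\sum_{P\in a}b_P^\dagger$ commutes with the singles. Identify $\mathcal W_\lambda$ with $\mathbb C^{m_am_b}$ through

$$
e_{PQ}=\phi_P\otimes\eta_b^\dagger\phi_Q,\qquad \mathrm i\,e_{PQ}=\eta_a^\dagger\phi_P\otimes\phi_Q.\tag{10}
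$$

The nonzero pair transfers span the imaginary diagonal matrices. The singles are complex-linear and connect all index pairs. Commutators with diagonal matrices isolate each connection, and these generate $\mathfrak u(m_am_b)$. ∎

## IV. Universality of the Completed Pools

### A. Abelian Point Groups

We add two kinds of generators. The first exchanges spin between blocks. For the orbitals $\pm=(P\pm Q)/\sqrt2$, define

$$
T_{PQ}=(-1)^{n_{+\uparrow}n_{+\downarrow}+n_{-\uparrow}n_{-\downarrow}},\qquad
J_{P;QR}=T_{PQ}L_{QR}T_{PQ},\tag{11}
$$

where $Q\neq R$ lie in one block and $P$ in another. The involution $T_{PQ}$ is real, spin-free, and number-conserving. Changing the sign of $P$ or $Q$ interchanges $+$ and $-$ up to sign, so $T_{PQ}$ is also totally symmetric. It equals $+1$ when $n_P+n_Q=1$ and $-1$ when $n_P+n_Q=3$. Since $B^\dagger_{PQ}=b_+^\dagger-b_-^\dagger$, it equals $\tau_{PQ}$ when both orbitals are open.

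The second kind changes block parities. A *tetrad* is a set of four orbitals with distinct irreps whose product is totally symmetric. For a tetrad, define

$$
K_{PQ;RR'}=L_{PQ}Y_{RR'}.\tag{12}
$$

Both $J$ and $K$ are real and antisymmetric, and conserve particle number, all components of total spin, and spatial symmetry.

The *completed pool* consists of saGSpD together with:

- one $J$ for each pair of blocks that are not both of size one;
- one $K$ for each set of four blocks containing a tetrad and each of its three splittings into pairs.

The orbitals within these blocks may be chosen freely. This adds at most one generator for $C_s$, $C_i$, and $C_2$. For $D_{2h}$ it adds at most $28+3\cdot14=70$, regardless of $M$.

**Theorem 2.** *Suppose that some block has at least two orbitals. Let $\mathcal H$ be the full symmetry sector of a closed-shell or high-spin determinant with at least two doubly occupied and two empty orbitals. Then the completed pool generates $\mathfrak{so}(\mathcal H)$.*

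The reference has exactly $2S$ open orbitals, so its occupations determine it within $\mathcal H$. Lemmas 1 and 2 therefore give an invariant subspace $\mathcal K$ that contains the reference and is fully controlled. It suffices to prove $\mathcal K_0=\mathcal H$. We call a block *large* if it has at least two orbitals.

*Operators that preserve $\mathcal K_0$.* Besides those of Lemma 3, we have the signed orbital permutations $\exp(\frac\pi2L_{PQ})$ within blocks. The choice of orbitals in $J$ and $K$ is therefore immaterial.

On a configurational vector, Eq. (4) and the remark after it express each of $E_{PQ}$ and $E_{QP}$ as a polynomial in $X_{PQ}$ times $L_{PQ}$. The same holds with $Y_{PQ}$ in place of $L_{PQ}$. Applying this to both factors of $K$ shows that $\mathcal K_0$ is invariant under $E_{PQ}E_{RR'}$ for every ordering of every tetrad.

Next, $\mathcal K_0$ is invariant under $\tau_{PQ}$ whenever one of the two open orbitals lies in a large block. Within a block, this is Eq. (4). Between blocks, use $J=J_{P;QR}$. If $R$ is closed, the stated action of $T_{PQ}$ gives $L_{QR}J=\pm\tau_{PQ}$. If $R$ is open, Eq. (4) gives

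$$
1+\tfrac12J^2=\tau_{PQ}\tau_{QR}\tau_{PQ}=\tau_{PR},
$$

and conjugation by $\tau_{QR}$ yields $\tau_{PQ}$.

*Reduction to sets of open orbitals.* Pair transfers connect all configurations with the same set $A$ of open orbitals. We consider only sets that occur in $\mathcal H$. Call $A$ *reached* if all of its states lie in $\mathcal K_0$. Call it *flexible* if it meets a large block, or if its configurations have both an empty and a full orbital. Since $p,h\ge2$, every set with $|A|\le2S+2$ is flexible, and every set of the correct spatial symmetry with $|A|=2S+4$ occurs.

A flexible set is reached as soon as one of its nonzero states lies in $\mathcal K_0$. If $A$ meets a large block, the transpositions with an open orbital of that block generate all spin permutations. These act irreducibly on the spin functions of given total spin and projection. Otherwise, move a pair and a vacancy into a large block and open them into a singlet. Permute the original spins, and then undo the first two operations.

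Let $Z$ be a tetrad or a pair of orbitals from one block. If $A$ and the symmetric difference $A\triangle Z$ both occur, one of our operators has a nonzero matrix element between them. To see this, assume $|A\triangle Z|\ge|A|$ and split $Z$ into pairs with at most one open orbital each. After arranging the closed orbitals, each factor $E$ either moves an open spin to a closed orbital or opens a pair into a singlet. Both operations are injective. Their transposes also preserve $\mathcal K_0$, so:

> (∗) If one of $A$ and $A\triangle Z$ is reached and the other is flexible, both are reached.

Let $A_0$ be the open set of the reference, which is reached. An even set of distinct irreps with totally symmetric product has zero, four, or eight elements, and the full set of eight splits into two such sets of four. Hence $A\triangle A_0$ is a disjoint union of same-block pairs and at most two tetrads. Each piece $Z$ changes $|A|$ by an amount $\delta\in\{0,\pm2,\pm4\}$, and these changes sum to $2S-|A|$.

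*Sets with $|A|\le2S+2$ are reached.* We use induction on $|A\triangle A_0|$. If a same-block pair or tetrad inside $A\triangle A_0$ keeps the size in $\{2S,2S+2\}$, then (∗) applies.

This always happens when two tetrad pieces have changes of opposite signs. One then has at least three orbitals in $A$, and the other at least three outside $A$. Both triples realize the same three pairwise irrep products. Two orbitals from each therefore form a tetrad with $\delta=0$.

Two cases remain. If $|A|=2S$, there is a piece with $\delta=4$ and one with $\delta<0$. If $|A|=2S+2$, there is a piece with $\delta=-4$ and, by reducing the sum modulo four, one with $\delta=2$. In either case, one of the two pieces is a same-block pair. Apply the positive piece first. The intermediate set has size $2S+4$ and contains that pair, so it is flexible. The final set is reached by induction, and two uses of (∗) show that $A$ is reached.

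*Sets with $|A|\ge2S+4$ are reached.* We use induction on $|A|$. If $A$ is flexible, apply (∗) to a piece with $\delta<0$. Otherwise, all its orbitals lie in blocks of size one. Let $\psi$ be a configurational state with open set $A$, orthogonal to $\mathcal K_0$. By induction, every tetrad operator $E_{PQ}E_{RR'}$ that lowers $|A|$ annihilates $\psi$.

If $|A|=4$, then $S=0$ and $A$ is a tetrad. The state $\psi$ is orthogonal to all three products of two singlet pairs. These span the singlet space, so $\psi=0$.

If $|A|\ge5$, fix an orbital $R'$ in a large block. The tetrads of irreps through $\Gamma_{R'}$ define the Fano plane on the other seven irreps. Each point lies on three lines, and at most two points are missing from $A$. The lines contained in $A$ therefore cover $A$, and any two of them meet.

For such a line $\{P,Q,R\}$, one of $E_{RR'}$ and $E_{R'R}$ acts injectively and preserves $|A|$. It follows that $E_{PQ}\psi=0$, or $\tau_{PQ}\psi=\psi$. These transpositions generate all spin permutations. A nonzero $\psi$ would thus have $2S=|A|$, a contradiction.

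Every set is reached, so $\mathcal K=\mathcal H$. ∎

Some hypothesis on the orbitals is needed even if all spin-adapted singles and doubles are allowed. Consider five electrons in five orbitals of distinct irreps, four of which form a tetrad. The doublets with all orbitals open and the tetrad coupled to a triplet are annihilated by every real, antisymmetric, totally symmetric, spin-free one- or two-body operator. The only such operators are pair transfers and tetrad doubles, and on this configuration the latter require a tetrad singlet.

### B. Exact Circuits

We use the Jordan–Wigner encoding and all-to-all connectivity. As in Ref. [8], we omit gates that implement fermionic signs. No such gates are needed for $J$ or $K$ when their orbitals are consecutive in spin-blocked order.

For one spin component, $L$ and $Y$ become

$$
\tfrac{\mathrm i}2(\sigma^x\sigma^y-\sigma^y\sigma^x),\qquad
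\tfrac12(\sigma^x\sigma^x+\sigma^y\sigma^y).\tag{13}
$$

Single-qubit Clifford gates map either pair of Pauli strings to $\sigma^x\sigma^x$ and $\sigma^z\sigma^z$. One CNOT then turns these into single-qubit operators. A spin-adapted orbital rotation consequently costs four CNOTs.

The gate $T_{PQ}$ consists of an orbital rotation by $\pi/4$, two controlled-$Z$ gates, and the inverse rotation. Hence $e^{\theta J}=T_{PQ}e^{\theta L_{QR}}T_{PQ}$ costs $10+4+10=\mathbf{24}$ CNOTs.

For $K$, four CNOTs and single-qubit gates transform the generator into

$$
\frac{\mathrm i}4\sum_{j,l=1}^4\sigma^z_{x_j}\sigma^z_{y_l}.\tag{14}
$$

Three CNOTs replace the bits $y_l$ by $y_1$, $y_1\oplus y_2$, $y_2\oplus y_3$, and $y_3\oplus y_4$. Adding these in turn to each $x_j$ produces all parities $x_j\oplus y_l$ with 16 CNOTs, and a $z$ rotation follows each addition. Three CNOTs restore the $y_l$, four restore the $x_j$, and four undo the initial transformation. The total is $4+3+16+3+4+4=\mathbf{34}$ CNOTs.

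Both circuits are exact for every angle and use no ancillas. A pair double costs at most 13 CNOTs [13], so no element of the completed pool costs more than 34.

### C. Non-Abelian Point Groups

For degenerate shells, two-body operators remove the obstruction in every sufficiently large basis.

**Theorem 3.** *Let the point group be finite, let $N\ge2$ be even, and let every irrep occur in more than $N$ shells. Then the real, antisymmetric, totally symmetric, spin-free one- and two-body operators generate all real rotations of the totally symmetric singlet sector.*

Start from a closed-shell determinant inside the totally symmetric block. Lemmas 1 and 2 give a fully controlled invariant subspace $\mathcal K$. By Theorem 1, it contains every singlet with $N_1=N$, where $N_1$ counts the electrons in that block.

Suppose $\mathcal K^\perp\ne0$. Among the nonzero configurational components of its vectors, choose one, $\psi$, with maximal $N_1$. This value is less than $N$.

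Let $P,Q$ be any shells outside the totally symmetric block. Let $C^\gamma_{\mu\nu}$ be real Clebsch–Gordan coefficients for an irreducible component of $\Gamma_P\otimes\Gamma_Q$. By hypothesis, $\psi$ has an empty shell $R$ of that irrep and a different empty, totally symmetric orbital $R'$. The operator

$$
O=\sum_{\gamma\mu\nu\sigma\sigma'}C^\gamma_{\mu\nu}\,
a^\dagger_{R\gamma\sigma}a^\dagger_{R'\sigma'}a_{Q\nu\sigma'}a_{P\mu\sigma}\tag{15}
$$

raises $N_1$ and shifts all shell occupations by fixed amounts. Since $O-O^\dagger$ preserves $\mathcal K^\perp$, maximality forces $O\psi=0$.

Because $R$ and $R'$ are empty, the terms with different $(\gamma,\sigma,\sigma')$ vanish separately. Completeness of the coefficients gives $a_{Q\nu\sigma'}a_{P\mu\sigma}\psi=0$ for all indices. Thus exactly one electron lies outside the totally symmetric block. This contradicts the total symmetry of $\psi$. ∎

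## V. Results

We now specialize to the Abelian case and a determinant reference with $p,h\ge1$. The Weyl–Paldus formula [14] gives the reachable dimension as

$$
\dim\mathcal W_\lambda=[t^p]\prod_a\sum_{j=0}^{m_a-2s_a}
\frac{2s_a+1}{m_a+1}\binom{m_a+1}{j}\binom{m_a+1}{j+2s_a+1}t^j,\tag{16}
$$

where $[t^p]$ extracts a coefficient. Let $\Pi$ project onto $\mathcal W_\lambda$. By Theorem 1, the minimum energy over all saGSpD circuits is exactly the lowest eigenvalue of $\Pi H\Pi$ on $\mathcal W_\lambda$. The maximum fidelity with a normalized real state $\Psi$ is exactly $\|\Pi\Psi\|^2$. Finite circuits attain both values.

### A. Scenario I: Closed-Shell References

*For $4\le N\le2M-4$, saGSpD is universal on the totally symmetric singlets if and only if there is no tetrad and at most one large block.*

Two large blocks support a singlet formed from two block triplets, and a tetrad supports a singlet with four odd blocks. Both states are unreachable. Conversely, without tetrads every block has even occupation. All blocks of size one then have spin zero, and so must the remaining block.

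### B. Scenario II: Large Orbital Spaces

Suppose each of the $r\ge2$ irreps of the group occurs $m$ times, and take a closed-shell reference with $N=M=rm$. Each factor in Eq. (16) has largest coefficient $O(4^mm^{-2})$. Its coefficients sum to a Catalan number, which is $O(4^mm^{-3/2})$. Therefore $\dim\mathcal W_0=O(4^MM^{-2-3(r-1)/2})$.

There are $\Theta(4^MM^{-2})$ singlets in total. On them, each nonidentity group element has character $c_{N/2}^2-c_{N/2-1}c_{N/2+1}=O(2^M)$, where $c_j=[t^j](1-t^2)^{M/2}$. Averaging characters gives

$$
\frac{\dim\mathcal W_0}{\dim\mathcal H}=O\!\left(M^{-3(r-1)/2}\right).\tag{17}
$$

The reachable fraction of the dimension therefore tends to zero even with only two irreps.

### C. Scenario III: Benchmark Molecules

Table I evaluates Eq. (16) for the orbital spaces of Ref. [5]. Sector dimensions follow by summing over block spins with their coupling multiplicities. The values 92, 152, and 93 agree with those quoted there.

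**Table I.** Exact dimensions and the number of generators added by Theorem 2. All additions here are of the 24-CNOT type.

| System | Block sizes | Active electrons | Sector dimension | Reachable dimension | Added generators |
|---|---|---|---|---|---|
| H$_6$ | 3, 3 | 6 | 92 | 74 | 1 |
| CH$_2$, bent | 4, 2, 1 | 8 | 152 | 131 | 3 |
| CH$_2$, linear | 3, 2, 1, 1 | 8 | 93 | 84 | 5 |
| BeH$_2$, bent | 6, 1 | 6 | 280 | 280 | Not needed |
| BeH$_2$, linear | 5, 1, 1 | 6 | 165 | 165 | Not needed |
| BO | 2, 2, 2 | 5 | 54 | 34 | 3 |

The pool is universal precisely for BeH$_2$, the molecule for which Ref. [5] found it numerically exact. For H$_6$, the inaccessible subspace has dimension 18 and consists of the states with spin one in both blocks. It contains the two missing CSFs identified in Ref. [5] and accounts for 16 further dimensions.

## VI. Conclusions

The totally symmetric saGSpD pool conserves a separate spin for every irrep, or a symplectic algebra when the irrep is degenerate. Under the conditions of Theorem 1, it reaches every state that these conservation laws allow. Its best possible energy is therefore that of an explicit restricted configuration-interaction problem.

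For $D_{2h}$ and its subgroups, two kinds of fully symmetric gates remove the restriction under the conditions of Theorem 2. The largest cost per gate falls from 104 to 34 CNOTs, or to 24 when there is no tetrad.

These results concern reachability and the cost of individual gates. They do not bound the circuit length needed for a given molecule or guarantee convergence of an adaptive optimizer. Degenerate shells with $k\le2$, groups with complex irreps, and the smallest basis for which Theorem 3 holds remain to be treated.

## Supplementary Material

### S1. Proof of Lemma 1

Write $x\wedge y=xy^{\mathsf T}-yx^{\mathsf T}$. For antisymmetric $Z$, we have $[Z,x\wedge y]=Zx\wedge y+x\wedge Zy$. Choose $\mathcal K\supseteq U$ maximal such that the algebra contains $\mathfrak{so}(\mathcal K)$.

Take $Z$ in the algebra and orthonormal $x,y,w\in\mathcal K$. Let $x',y'$ be the components of $Zx,Zy$ orthogonal to $\mathcal K$. Subtracting an element of $\mathfrak{so}(\mathcal K)$ from $[Z,x\wedge y]$ leaves $x'\wedge y+x\wedge y'$. Commuting $w\wedge y$ with this gives $x'\wedge w$. Further commutators give all of $\mathfrak{so}(\mathcal K+\mathbb Rx')$. Maximality forces $x'=0$, so $\mathcal K$ is invariant. ∎

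### S2. Proof of Lemma 2

For any three distinct shells, direct expansion gives

$$
[X_{PR},X_{RQ}]=-z_RX_{PQ}.\tag{S1}
$$

For the nondegenerate orbitals $1,2,3$, we also have

$$
[X_{23},z_2X_{13}]=-z_3^2X_{12}.\tag{S2}
$$

Both sides vanish if an orbital is open or if there are zero or three pairs. With one or two pairs, Eq. (S2) is the commutation relation of $\mathfrak{so}(3)$.

Thus $\mathfrak g$ contains $\frac12(z_3^2\mp z_3)X_{12}$ and its cyclic permutations. These span the rotation algebra $\mathfrak k$ of the one-pair or two-pair states, respectively. The $X_{ij}$ act on those three states as the standard rotation generators, so the commutators $[X_{ij},\mathfrak k]$ span $\mathfrak k$.

Let $f$ be a polynomial in the occupations of the other shells, and suppose $f\mathfrak k\subseteq\mathfrak g$. For any such shell $P$, Eq. (S1) gives $z_PX_{ij}\in\mathfrak g$. Since $[z_PX_{ij},f\mathfrak k]=z_Pf[X_{ij},\mathfrak k]$, we obtain $z_Pf\mathfrak k\subseteq\mathfrak g$. Induction gives all polynomials $f$, which include all occupation projectors. ∎

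### S3. Proof of Lemma 3

Let $\psi\in\mathcal K$ be configurational. In a nondegenerate block, $E_{PQ}\psi$ is zero or equals $L_{PQ}\psi$, unless both orbitals are open. In that case it equals $\frac12(1-X_{PQ})L_{PQ}\psi$ by Eq. (4). Hence $E_{PQ}\psi\in\mathcal K_0$.

The operator $b_R^\dagger B_{PQ}-B^\dagger_{PQ}b_R$ belongs to $\mathfrak g$. It equals $2X_{RP}$ when $P=Q$, and $[L_{PQ},X_{RQ}]$ otherwise. Its first term requires $n_R=0$ and its second requires $n_R=2$. At most one term acts on $\psi$, so each maps $\psi$ into $\mathcal K_0$. ∎
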